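\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{question}[equation]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\md}{\operatorname{mid}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\eps{\epsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\Om{\Omega}

\begin{document}

\title{Expanders and entropy in Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
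We characterize the Hadamard spaces which admit expander graphs by means of a single test space: the set of finite random variables, with the square root of the Shannon--Rokhlin distance. If a Hadamard space $X$ admits an expander, the finite subsets of the test space do not embed in powers of $X$ with bounded distortion. If $X$ admits no expander they do, and the optimal distortion is exactly $\sqrt2$. Consequently, Gromov's question whether every Hadamard space admits an expander is equivalent to the existence of one quadratic $CAT(0)$ inequality which entropy violates by a factor greater than $2$. We construct violations by every factor less than $2$.
\end{abstract}

\maketitle

For a metric space $X$, let $K_n(X)$ be the set of distance matrices of $n$-tuples of points of $X$. Gromov \cite[1.19]{Gromov99} proposed to study path metric spaces through these sets. For $n=3$ the picture is complete: Kapovich \cite{Kapovich} proved that if a geodesic space is not quasi-isometric to a point, a ray or a line, then the triangle inequalities are the only constraints on $K_3(X)$. For larger $n$ curvature imposes further constraints. In the class of {\em Hadamard spaces}, that is, complete $CAT(0)$ spaces, these are known for $n\le 5$, see \cite{Toyoda}. This paper is about the constraints for large $n$ which matter most in applications, the Poincar\'e inequalities on graphs of bounded degree.

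Let $G$ be a finite regular graph with vertex set $V$. For $f: V\to X$ put
$$
\Var f=\inf_{x\in X}\E\, d(f(u),x)^2,\qquad \cE_G(f)=\E\, d(f(u),f(v))^2,
$$
where $u$ is a random vertex and $v$ is a random neighbor of $u$. Let $\ga(G,X)$ be the least $\ga$ such that $\Var f\le \ga\, \cE_G(f)$ for all $f$. An {\em expander for} $X$ is a sequence of regular graphs of fixed degree and unbounded size along which $\ga(G,X)$ stays bounded. Such graphs are the standard source of fixed point theorems for actions on $X$, and of groups which do not embed coarsely in $X$. The following question goes back to Gromov \cite{Gromov03}; see also \cite{MN15, EMN}.

\begin{question}\label{Q}
Does every Hadamard space admit an expander?
\end{question}

Classical expanders work for Hadamard manifolds, for spaces whose Izeki--Nayatani invariant is less than $1$ \cite{IN, IKN}, and in particular for $CAT(0)$ cube complexes \cite{FT}. In general they do not \cite{Gromov03, Kondo}. Mendel and Naor \cite{MN15} found a Hadamard space which admits an expander although random regular graphs fail for it. Eskenazis, Mendel and Naor \cite{EMN} found inequalities which hold in all Hadamard spaces and obstruct coarse embeddings, but their graphs have unbounded degree.

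We show that the presence of expanders is decided by one classical metric space. Let $\cR$ be the set of finite measurable partitions of $[0,1]$, modulo null sets, with the Shannon--Rokhlin metric \cite{Rokhlin}
$$
\rho(\al,\be)=H(\al\,|\,\be)+H(\be\,|\,\al),
$$
where $H$ is entropy. A {\em power} of $X$ is a finite product $X^k$ with a constant multiple of the $\ell_2$-metric. Let $c(X)\in[1,\infty]$ be the infimum of those $D$ for which every finite subset of $\cR$ admits a map $F$ to a power of $X$ satisfying
\begin{equation}\label{bilip}
\rho(\al,\be)\le d(F\al,F\be)^2\le D^2\rho(\al,\be).
\end{equation}

\begin{thm}\label{main}
Let $X$ be a Hadamard space.

1. If $X$ admits an expander, then $c(X)=\infty$.

2. If $X$ admits no expander, then $c(X)=\sqrt2$.
\end{thm}

This turns Question \ref{Q} into a question about information inequalities.

\begin{cor}\label{univ}
Exactly one of the following holds.

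1. One sequence of graphs is an expander for all Hadamard spaces, with a common bound on $\ga$, and $(\cR,\sqrt\rho)$ has no bi-Lipschitz embedding in a Hadamard space.

2. Some Hadamard space admits no expander, and $(\cR,\sqrt\rho)$ embeds in a Hadamard space with distortion $\sqrt2$, which is optimal.

The first alternative holds if and only if there are an inequality
\begin{equation}\label{quadr}
\sum a_{ij}\,d(x_i,x_j)^2\le \sum b_{ij}\,d(x_i,x_j)^2,\qquad a_{ij},b_{ij}\ge 0,
\end{equation}
valid in all Hadamard spaces, and partitions $\al_1,\dots,\al_n\in\cR$ such that
$$
\sum a_{ij}\,\rho(\al_i,\al_j)>2\sum b_{ij}\,\rho(\al_i,\al_j).
$$
\end{cor}

We have not been able to decide between the two alternatives, so Question \ref{Q} itself is not settled here. The examples of Section \ref{examples} achieve the last inequality with $2$ replaced by any smaller number.

\medskip
The proof of Theorem \ref{main} has three parts.

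{\bf Part 1.}

\begin{thm}\label{A}
If $X$ is a Hadamard space and $G$ is a $\De$-regular graph with $N$ vertices, then
$$
\log N\le 160\, c(X)^2\,\bigl(1+\ga(G,X)\bigr)\log(\De+1).
$$
\end{thm}

A long string of vertices of $G$ defines a random variable. Moving every letter to a neighbor changes this variable by $O(\log\De)$ in the metric $\rho$, while resampling half of the letters changes it by about $\log N$. We show that in a Hadamard space the Poincar\'e inequality for $G$ passes to such strings, with a loss independent of their length. The smoothing by midpoints used here is a variant of the proof of metric cotype in \cite{EMN}.

{\bf Part 2.}

\begin{thm}\label{B}
If a Hadamard space $X$ admits no expander, then $c(X)\le\sqrt2$.
\end{thm}

Conditional variances of maps to $X$ are subadditive, as conditional entropies are. If they satisfied an inequality better than the one entropy predicts, by however small a factor, the gain could be iterated, and one would obtain an expander. The last step of this argument is the iteration of Reingold, Vadhan and Wigderson \cite{RVW}, in the nonlinear form due to Mendel and Naor \cite{MN13, MN14}. So in the absence of expanders there are maps whose conditional variances are asymptotically {\em equal} to prescribed conditional entropies. The conditional barycenters of such a map give the embedding.

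{\bf Part 3.}

\begin{thm}\label{C}
Every Hadamard space $X$ satisfies $c(X)\ge\sqrt2$.
\end{thm}

The random variables here are cosets in a Heisenberg group over a polynomial ring of characteristic $2$. We find many nearly flat squares with a common center. We also find commuting moves, one for each square, which fix one end of a diagonal and hence move the center at half speed. Because of the Frobenius map these moves are independent, and their product carries too much entropy. The term responsible for this is the analogue of the sign in Mermin's magic square \cite{Mermin}.

\section{Preliminaries}

\begin{convention}
Logarithms are to base $2$. Finite sets carry the uniform probability measure. A $\De$-regular graph is a symmetric matrix of nonnegative integers with row sums $\De$, so loops and multiple edges are allowed. It is {\em lazy} if its diagonal entries are at least $\De/2$.
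\end{convention}

\subsection{Hadamard spaces}

We use the following standard facts, see \cite{BH, Sturm}. Write $\md(x,y)$ for the midpoint of $x$ and $y$. Then
\begin{equation}\label{CN}
d(z,\md(x,y))^2\le \tfrac12 d(z,x)^2+\tfrac12 d(z,y)^2-\tfrac14 d(x,y)^2,
\end{equation}
\begin{equation}\label{conv}
d(\md(x,y),\md(x',y'))\le \tfrac12 d(x,x')+\tfrac12 d(y,y').
\end{equation}
For a quadrilateral $(x_1,x_2,x_3,x_4)$ put $d_{ij}=d(x_i,x_j)$ and
$$
Q=d_{12}^2+d_{23}^2+d_{34}^2+d_{41}^2-d_{13}^2-d_{24}^2 .
$$
Then
\begin{equation}\label{quad}
Q\ge 4\,d(\md(x_1,x_3),\md(x_2,x_4))^2,\qquad Q\ge (d_{12}-d_{34})^2 .
\end{equation}
The first inequality follows from three applications of \eqref{CN}, and the second is Reshetnyak's quadruple comparison. The inequality $Q\ge0$ implies Enflo's inequality \cite{Enflo}: for points $x_I$ indexed by the subsets $I\subset\{1,\dots,r\}$,
\begin{equation}\label{enflo}
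\E_I\, d(x_I,x_{I^c})^2\le \sum_{i=1}^r \E_I\, d(x_I,x_{I\triangle\{i\}})^2 .
\end{equation}
Finally, if $p$ is the nearest point to $x$ in a closed convex set $C$, then
\begin{equation}\label{proj}
d(x,y)^2\ge d(x,p)^2+d(p,y)^2\qquad\hbox{for all } y\in C.
\end{equation}

Every power $Y$ of a Hadamard space $X$ is a Hadamard space, and $\ga(G,Y)=\ga(G,X)$.

\subsection{Conditional variance}

Let $\Om$ be a finite set and $Y$ a Hadamard space. The set $Y^\Om$ of maps $\Om\to Y$, with the metric
$$
d(f,g)^2=\E\, d(f(\omega),g(\omega))^2,
$$
is a power of $Y$. We identify $Y$ with the constant maps. For a partition $\al$ of $\Om$, the maps which are constant on the classes of $\al$ form a closed convex subset. Let $f_\al$ be the projection of $f$ to this subset, and put
$$
\Var(f\,|\,\al)=d(f,f_\al)^2 .
$$
For the partition $\circ$ with a single class, $f_\circ$ is the {\em barycenter} of $f$ and $\Var(f\,|\,\circ)=\Var f$. We write $\be\preceq\al$ if $\al$ refines $\be$, and $\al\vee\be$ for the common refinement. By \eqref{proj},
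\begin{equation}\label{chain}
d(f_\al,f_\be)^2\le \Var(f\,|\,\be)-\Var(f\,|\,\al)\qquad\hbox{if }\be\preceq\al .
\end{equation}
Call $\al$ and $\be$ {\em $\eta$-independent} if $\Pr(A\cap B)/(\Pr(A)\Pr(B))$ lies in $[1-\eta,1+\eta]$ for all classes $A\in\al$, $B\in\be$.

\begin{lem}\label{indep}
If $\al$ and $\be$ are $\eta$-independent, $\eta\le1/2$, then for every $f\in Y^\Om$:

1. $d(f_\al,f_\be)^2\ge(1-\eta)(\Var f_\al+\Var f_\be)$.

2. $(1-8\eta)\Var f+\bigl(\sqrt{\Var f_\al}-\sqrt{\Var(f\,|\,\be)}\bigr)^2\le \Var(f\,|\,\al)+\Var(f\,|\,\be)$.
\end{lem}

\begin{proof}
Let $o$ be the barycenter of $f_\al$. By \eqref{proj}, $d(f_\al,y)^2\ge d(f_\al,o)^2+d(o,y)^2$ for every $y\in Y$. Averaging over the values $y$ of $f_\be$ gives
$$
d(f_\al,f_\be)^2\ge(1-\eta)\bigl(d(f_\al,o)^2+d(o,f_\be)^2\bigr),
$$
which implies the first assertion. Since $d(f_\al,f_\be)^2\le4\Var f$, it also implies
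$$
d(f_\al,o)^2+d(o,f_\be)^2-d(f_\al,f_\be)^2\le 8\eta\Var f .
$$
Now apply the second inequality in \eqref{quad} to $(f_\al,o,f_\be,f)$ and use $d(o,f)^2\ge\Var f$.
\end{proof}

If $\Om=V^T$ and $I\subset\{1,\dots,T\}$, let $\Var_I f$ be the variance of $f$ conditioned on the coordinates outside $I$. For disjoint $I$ and $J$, Lemma \ref{indep} with $\eta=0$, applied after fixing the coordinates outside $I\cup J$, gives $\Var_{I\cup J}f\le\Var_I f+\Var_J f$. We obtain the Efron--Stein inequality for Hadamard spaces:
\begin{equation}\label{ES}
\Var_I f\le\sum_{t\in I}\Var_{\{t\}}f .
\end{equation}

\section{Proof of Theorem \ref{A}}

We may assume that $\ga=\ga(G,X)$ and $c(X)$ are finite. Fix $D>c(X)$ and a large even number $T$. Let $V$ be the vertex set of $G$. A string $u\in V^T$ defines the partition $\al_u$ of $\{1,\dots,T\}$ into the level sets of $t\mapsto u_t$; we regard it as an element of $\cR$. Choose a power $Y$ of $X$ and a map $F$ to $Y$ satisfying \eqref{bilip} on these partitions, and put $f(u)=F(\al_u)$.

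If $v_t$ is equal or adjacent to $u_t$ for every $t$, then each class of either of the partitions $\al_u,\al_v$ meets at most $\De+1$ classes of the other. In this case
\begin{equation}\label{near}
d(f(u),f(v))^2\le\La:=2D^2\log(\De+1).
\end{equation}

Color the edges of $G$ other than loops with $2\De$ colors so that each color class is a matching. Each color gives an involution $s$ of $V$, and for every $\phi:V\to Y$,
$$
\cE_G(\phi)=2\,\E_s\, d(\phi,\phi\circ s)^2 .
$$
Let $g_{t,s}$ be the isometry of $Y^{V^T}$ induced by applying $s$ to the $t$-th letter. Applying the Poincar\'e inequality in this letter we get, for every $\phi\in Y^{V^T}$,
\begin{equation}\label{one}
\Var_{\{t\}}\phi\le 2\ga\,\E_s\, d(\phi,g_{t,s}\phi)^2 .
\end{equation}

Choose a random ordering $t_1,\dots,t_T$ of the coordinates and independent random colors $s_1,\dots,s_T$. The isometries $g_i=g_{t_i,s_i}$ are commuting involutions. Define
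$$
f_0=f,\qquad f_i=\md(f_{i-1},g_if_{i-1}).
$$
Let $\be$ be the partition of $V^T$ into the orbits of the corresponding group of permutations. Then $f_\be$ is fixed by all the $g_i$, and $d(f,f_\be)^2\le\La$ by \eqref{near}. By \eqref{CN},
$$
d(f_i,f_\be)^2\le d(f_{i-1},f_\be)^2-\tfrac14\, d(f_{i-1},g_if_{i-1})^2 .
$$
Therefore $d(f,f_i)\le2\sqrt\La$ for all $i$, and $\sum_i d(f_{i-1},g_if_{i-1})^2\le4\La$. Hence for some $j<T/2$,
$$
\E\, d(f_j,g_{j+1}f_j)^2\le 8\La/T .
$$
Fix the first $j$ choices so that this bound holds for the conditional expectation. Let $I$ be the set of unused coordinates, so that $|I|>T/2$. The pair $(t_{j+1},s_{j+1})$ consists of a uniform element of $I$ and a uniform color. Thus \eqref{ES} and \eqref{one} give $\Var_I f_j\le16\ga\La$. Since $\sqrt{\Var_I}$ is the distance to a fixed subset of $Y^{V^T}$,
$$
\Var_I f\le(2+4\sqrt\ga)^2\La\le20(1+\ga)\La .
$$

Let $u\in V^T$ be random, and let $v$ be obtained from $u$ by resampling the letters in $I$. Then
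$$
\E\,\rho(\al_u,\al_v)\le \E\, d(f(u),f(v))^2\le4\Var_I f\le 80(1+\ga)\La .
$$
As $T\to\infty$, the empirical distribution of the pairs $(u_t,v_t)$, $t\in I$, converges in probability to the uniform distribution on $V^2$. Conditioning on whether $t\in I$ does not increase entropy. So each of $H(\al_u\,|\,\al_v)$ and $H(\al_v\,|\,\al_u)$ has expectation at least $\frac12\log N-o(1)$. We conclude that $\log N\le80(1+\ga)\La$, and it remains to let $D\to c(X)$. \qed

\section{Variance in spaces without expanders}

\subsection{One graph suffices}

The next two statements follow \cite{MN13, MN14, RVW}. We include the proofs because we need the dependence on $\ga(G_0,X)$ in Proposition \ref{zig} to be linear.

\begin{lem}\label{power}
If $G$ is lazy and $X$ is a Hadamard space, then for every $t\ge1$ the $t$-th matrix power of $G$ satisfies
$$
\ga(G^t,X)\le2+12\,\ga(G,X)/t .
$$
\end{lem}

\begin{proof}
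Let $u_0,u_1,\dots$ be the stationary random walk on $G$. Given $f=f_0$, let $f_{j+1}(u)$ be the barycenter of $f_j$ over the neighbors of $u$, counted with multiplicity. Put $e_j=\E\, d(f_{j+1}(u_0),f_j(u_1))^2$. By minimality of barycenters and reversibility,
$$
e_{j+1}\le\E\, d(f_j(u_0),f_{j+1}(u_1))^2=e_j .
$$
For $j<t$, conditioning on $u_0,\dots,u_{t-j-1}$ and using \eqref{proj} gives
$$
\E\, d(f(u_0),f_j(u_{t-j}))^2\ge \E\, d(f(u_0),f_{j+1}(u_{t-j-1}))^2+e_j .
$$
Summing over $j$, we get $\cE_{G^t}(f)\ge d(f,f_t)^2+te_t$. As $G$ is lazy, $d(f_t,f_{t+1})^2\le2e_t$, and so $\cE_G(f_t)\le(1+\sqrt2)^2e_t\le6e_t$. The lemma follows from $\Var f\le2d(f,f_t)^2+2\Var f_t$.
\end{proof}

\begin{prop}\label{zig}
Suppose that there is a $\De$-regular graph $G_0$ with $N$ vertices such that
$$
\log N\ge2001\,\bigl(1+\ga(G_0,X)\bigr)\log(4\De).
$$
Then the Hadamard space $X$ admits an expander.
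\end{prop}

\begin{proof}
Put $\ga_0=\ga(G_0,X)$ and $t=\lfloor\log N/\log(4\De)\rfloor\ge2000(1+\ga_0)$. Let $G$ be a lazy $4\De$-regular graph with vertex set $V$, and put $\ga=\ga(G,X)$. Multiply $G^t$ by $\lfloor N/(4\De)^t\rfloor$ and add loops to get an $N$-regular graph $G'$. At most half of the degree comes from the added loops, so $\ga(G',X)\le4+24\ga/t$.

Number the oriented edges leaving each vertex of $G'$ by $1,\dots,N$. Reversal of edges is then an involution $\iota$ of $V\times\{1,\dots,N\}$. Define a lazy $4\De$-regular graph $G''$ on this set: put a copy of $G_0$ on each fiber $\{v\}\times\{1,\dots,N\}$, join every vertex to its image under $\iota$ by $\De$ edges, and add $2\De$ loops at every vertex.

Let $f$ be a map from $G''$ to $X$, let $\cE=\cE_{G''}(f)$, and let $\al$ be the partition into fibers. Then $d(f,f_\al)^2\le4\ga_0\cE$ and $d(f,f\circ\iota)^2\le4\cE$. Regarding $f_\al$ as a map on $V$, we get
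$$
\cE_{G'}(f_\al)=d(f_\al,f_\al\circ\iota)^2\le(4\sqrt{\ga_0}+2)^2\cE\le20(1+\ga_0)\cE .
$$
Since $\Var f\le2d(f,f_\al)^2+2\Var f_\al$, it follows that
$$
\ga(G'',X)\le(1+\ga_0)(168+960\ga/t)\le168(1+\ga_0)+\ga/2 .
$$
Start with the one-vertex graph and iterate $G\mapsto G''$.
\end{proof}

\subsection{Maps whose variance behaves like entropy}

If the classes of a partition $\al$ of an $N$-element set have at most $N^\theta$ elements, then conditioning on $\al$ leaves at most the fraction $\theta$ of the entropy. The following proposition is the key step in the proof of Theorem \ref{B}.

\begin{prop}\label{key}
Suppose that the Hadamard space $X$ admits no expander. Then for every $m$ and every $\eps\in(0,1/2)$ there are infinitely many $N$ with the following property. Let $\al_1,\dots,\al_m$ be any partitions of an $N$-element set $\Om$, where the classes of $\al_i$ have at most $N^{\theta_i}$ elements. Then there is a nonconstant map $f$ from $\Om$ to a power of $X$ such that
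$$
\Var(f\,|\,\al_i)\le(\theta_i+3\eps)\Var f,\qquad i=1,\dots,m .
$$
\end{prop}

\begin{proof}
Suppose that the property fails for all $N\ge N_0$. We will construct an expander.

{\bf Step 1: A linear inequality.} Fix $N\ge N_0$ and partitions $\al_i$ for which no such $f$ exists. Discard those with $\theta_i>1-\eps$, for which the required bound is automatic. Raise the remaining $\theta_i$ to $\eps$ where they are smaller. Now $\theta_i\in[\eps,1-\eps]$, and the set of vectors
$$
\Bigl(\frac{\Var(f\,|\,\al_i)}{\theta_i\Var f}\Bigr)_i ,
$$
with $f$ a nonconstant map to a power of $X$, misses the open convex set $\{v: v_i<1+\eps \hbox{ for all } i\}$. Variances add under products of maps, so by taking products of many copies of two maps we see that the closure of this set of vectors is convex. By separation there are $\la_i\ge0$ such that
\begin{equation}\label{gain}
\sum_i\la_i\theta_i=\frac1{1+\eps},\qquad \Var f\le\sum_i\la_i\Var(f\,|\,\al_i)\quad\hbox{for all } f:\Om\to X.
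\end{equation}
Define $p\in(0,1)$ by $\eps^{p-1}=1+\eps$. Then $\sum_i\la_i\theta_i^p\le1$.

{\bf Step 2: Iteration.} Fix an integer $q\ge N_0$. For $s\ge\eps$, let $j(s)$ be the least integer $j\ge0$ with $(1-\eps)^js\le1$, and put
$$
M(s)=m^{j(s)},\qquad W(s)=(s/\eps)^p\ge1 .
$$
We claim that every set $\Om$ with $|\Om|\le q^s$ carries an indexed family of subsets $C$ with weights $w_C\ge0$, such that:

1. Each $C$ has at most $q$ elements.

2. Each point lies in at most $M(s)$ of the sets $C$, and their total weight is at most $W(s)$.

3. $|\Om|\Var f\le\sum_C w_C\,|C|\Var(f|_C)$ for all $f:\Om\to X$.

We argue by induction on $j(s)$. If $|\Om|\le q$, take $\Om$ itself with weight $1$. Otherwise $s>1$, and \eqref{gain} is available for $N=|\Om|$. It says that
$$
|\Om|\Var f\le\sum_i\la_i\sum_{A\in\al_i}|A|\Var(f|_A).
$$
A class $A\in\al_i$ has at most $q^{\theta_is}$ elements, where $\theta_is\ge\eps$ and $j(\theta_is)<j(s)$. Take the union of the families given by induction for all these classes, multiplying the weights by $\la_i$. The total weight at a point is at most
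$$
\sum_i\la_iW(\theta_is)=W(s)\sum_i\la_i\theta_i^p\le W(s).
$$
The other requirements are clear, and the claim follows.

{\bf Step 3: The graph.} Let $s$ be a positive integer, $|\Om|=q^s$, $M=M(s)$, $W=W(s)$. For $u,v\in\Om$ put
$$
a_{uv}=\sum_{C\ni u,v}\bigl\lceil Mq\,w_C/|C|\bigr\rceil .
$$
The row sums are at most $MqW+Mq$. Adding loops, we obtain a regular graph $G_0$ of degree $\De=\lfloor2MqW\rfloor$. Since
$$
|C|\Var(f|_C)\le\frac1{|C|}\sum_{u,v\in C}d(f(u),f(v))^2,
$$
property 3 gives $\ga(G_0,X)\le\De/(Mq)\le2W$.

As $p<1$, we can fix $s$ with $s>2001(1+2W(s))$. The numbers $M$ and $W$ do not depend on $q$, so $\log|\Om|/\log(4\De)\to s$ as $q\to\infty$. For large $q$, Proposition \ref{zig} yields an expander for $X$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{B}}

In this section $\Om$ is an $N$-element set, all partitions of $\Om$ depend on $N$, and $o(1)$ refers to $N\to\infty$. We say that $\al$ has {\em exponent} $h$ if all its classes have measure $N^{-h+o(1)}$, uniformly. The following lemma is the random binning familiar from the Slepian--Wolf theorem \cite{SW}.

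\begin{lem}\label{hash}
Suppose that $\be$ has exponent $b$ and $\al\vee\be$ has exponent $h$. Then there is a partition $\al'\preceq\al$ of exponent $h-b$ which is $o(1)$-independent of $\be$.
\end{lem}

\begin{proof}
If $h=b$, take $\al'=\circ$. Otherwise choose $\delta=\delta(N)\to0$, with $\delta\ge(\log N)^{-1/2}$, so that inside every class of $\be$ every class of $\al$ has relative measure at most $N^{b-h+\delta}$. Color the classes of $\al$ independently and uniformly with $q=\lceil N^{h-b-2\delta}\rceil$ colors, and put $\eta=1/\log N$. By the Chernoff bound, a given color has relative measure outside $[(1-\eta)/q,(1+\eta)/q]$ in a given class of $\be$ with probability at most $2\exp(-\eta^2N^{\delta}/6)$. This is $o(N^{-2})$. So for large $N$ some coloring has no such deviation, and we let $\al'$ be the partition by colors.
\end{proof}

Let $\xi_1,\dots,\xi_r\in\cR$ be distinct, $r\ge2$. We regard them as random variables, and put $\xi=(\xi_1,\dots,\xi_r)$ and $H_0=H(\xi)>0$.

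{\bf Step 1: Replacing entropies by exponents.} We use type classes, as in \cite{CY}. Let $\Om_T$ be the set of strings of $T$ values of $\xi$ with prescribed frequencies, chosen within $1/T$ of the distribution of $\xi$. For $I\subset\{1,\dots,r\}$, partition $\Om_T$ according to the string of values of $(\xi_i)_{i\in I}$. The symmetric group on $T$ letters permutes the classes transitively, so they have equal size. By Stirling's formula their number is $2^{TH(\xi_i:\,i\in I)+o(T)}$.

Given $N$, take the largest $T$ with $|\Om_T|\le N$; then $|\Om_T|=N^{1-o(1)}$. Pull these partitions back along a map $\Om\to\Om_T$ whose fibers differ in size by at most one. We obtain partitions $\al_1,\dots,\al_r$ of $\Om$ such that $\al_i\vee\al_j$ has exponent $H(\xi_i,\xi_j)/H_0$ for all $i,j$, including $i=j$.

{\bf Step 2: The map $f$.} For $i\ne j$ let $\al_{ij}\preceq\al_i$ be given by Lemma \ref{hash} for the pair $(\al_i,\al_j)$. It is $o(1)$-independent of $\al_j$, and hence of $\al_{ji}$. So $\al_{ij}\vee\al_{ji}$ has an exponent, namely the sum of the exponents of $\al_{ij}$ and $\al_{ji}$. Let $\cL$ be the list of partitions
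$$
\circ,\quad \al_i,\quad \al_i\vee\al_j,\quad \al_{ij},\quad \al_{ij}\vee\al_{ji},
$$
and let $h(\al)$ denote the exponent of $\al\in\cL$. For each $\al\in\cL$, Lemma \ref{hash}, applied to the partition into points and to $\al$, gives a partition $\bar\al$ of exponent $1-h(\al)$ which is $o(1)$-independent of $\al$.

The number of these partitions does not depend on $N$. Apply Proposition \ref{key} with $\eps\to0$. Along a subsequence of values of $N$ we obtain maps $f$ from $\Om$ to powers of $X$ such that $\Var f=1$ and
$$
\Var(f\,|\,\al)\le1-h(\al)+o(1),\qquad \Var(f\,|\,\bar\al)\le h(\al)+o(1)
$$
for all $\al\in\cL$. The right sides add up to $1+o(1)$. By part 2 of Lemma \ref{indep}, both inequalities are therefore equalities up to $o(1)$, and moreover
\begin{equation}\label{varh}
\Var f_\al=h(\al)+o(1),\qquad \al\in\cL .
\end{equation}
By \eqref{chain},
\begin{equation}\label{down}
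d(f_\al,f_\be)^2\le h(\al)-h(\be)+o(1)\qquad\hbox{for }\be\preceq\al\hbox{ in }\cL .
\end{equation}

{\bf Step 3: The distortion.} Fix $i\ne j$ and write
$$
\al=\al_i,\quad\be=\al_j,\quad\al'=\al_{ij},\quad\be'=\al_{ji}.
$$
Let $a$, $b$, $h$ be the exponents of $\al$, $\be$, $\al\vee\be$, and put
$$
\ell=2h-a-b=\rho(\xi_i,\xi_j)/H_0 .
$$
Then $\al'$, $\be'$ and $\al'\vee\be'$ have exponents $h-b$, $h-a$ and $\ell$. Passing through $f_{\al\vee\be}$ and using \eqref{down}, we get
$$
d(f_\al,f_\be)\le\sqrt{h-a}+\sqrt{h-b}+o(1)\le\sqrt{2\ell}+o(1).
$$

For the lower bound we use $Q\ge0$ twice. In the quadrilateral $(f_{\al'},f_\circ,f_{\be'},f_{\al'\vee\be'})$ the squares of the sides add up to at most $2\ell+o(1)$, by \eqref{down}. By \eqref{varh}, $d(f_\circ,f_{\al'\vee\be'})^2\ge\ell-o(1)$. Hence
$$
d(f_{\al'},f_{\be'})^2\le\ell+o(1).
$$
Now consider the quadrilateral $(f_\al,f_\be,f_{\be'},f_{\al'})$. By part 1 of Lemma \ref{indep} and \eqref{varh}, the square of each diagonal is at least $h-o(1)$. By \eqref{down}, both $d(f_\al,f_{\al'})^2$ and $d(f_\be,f_{\be'})^2$ are at most $a+b-h+o(1)$. Therefore
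$$
d(f_\al,f_\be)^2\ge2h-2(a+b-h)-\ell-o(1)=\ell-o(1).
$$

Thus $\xi_i\mapsto f_{\al_i}$ is a map to a power of $X$ which, after rescaling, satisfies \eqref{bilip} with $D=\sqrt2+o(1)$. \qed

\section{Examples}\label{examples}

In this section we prove Theorem \ref{C}. Let $D>c(X)$; we must show that $D\ge\sqrt2$.

\subsection{The random variables}

Fix positive integers $J$ and $r$. Put $K=2^J$, choose $n$ with $2^n\ge rK$, and put $e=nJ$. Let $R=\F_2[t_1,\dots,t_n]$, and let $P_j\subset R$ consist of the polynomials of degree less than $j$ in each variable. Put
$$
P=P_e,\qquad w=\dim P=e^n .
$$
Choose distinct squarefree monomials $\si_{il}$, for $1\le i\le r$, $1\le l\le K$. Squaring in $R$ doubles all exponents. Hence the polynomial
\begin{equation}\label{frob}
\sum_{i,l}\si_{il}\,u_{il}^2
\end{equation}
determines all the $u_{il}\in R$.

Let $\Ga=R^K\times R^K\times R$ be the Heisenberg group with the product
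$$
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+x\cdot y').
$$
Let $\Ga_0$ be its finite subgroup defined by $x,y\in P_{e+1}^K$, $z\in P_{2e+1}$. Our probability space is $\Om=\Ga_0\times P^{rK}$, with points $(h,u)$, $u=(u_{il})$. If $g\in\Ga_0$ is a function of $u$ and $A\subset\Ga_0$ is a subgroup, let $[g,A]$ be the partition of $\Om$ according to the coset $hgA$. The element $hg$ is uniform in $\Ga_0$ and independent of $u$, so
\begin{equation}\label{coset}
\rho([g,A],[g,B])=\log\frac{|A|\,|B|}{|A\cap B|^2},\qquad \rho([g,1],[g',1])=2H(g^{-1}g').
\end{equation}

Choose a map $F$ from the set of all partitions of $\Om$ to a power of $X$ satisfying \eqref{bilip}. Replace it by $\al\mapsto(F(\pi\al))_\pi$, where $\pi$ runs over all permutations of $\Om$ and squared distances are averaged. Then \eqref{bilip} still holds, and $d(F\al,F\be)$ depends only on the table of sizes of intersections of classes, up to the order of rows and columns. For the pair $[g,A]$, $[g,B]$ this table is determined by the isomorphism type of the triple $(\langle A,B\rangle,A,B)$. So the number
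$$
d(A,B):=d(F[g,A],F[g,B])
$$
does not depend on $g$. It is also unchanged by any automorphism of $\Ga$ which maps $A$ and $B$ into $\Ga_0$.

\subsection{A nearly flat square}

For $S\subset\{1,\dots,K\}$, let $A_S$ be the subgroup of elements $(x,y,0)$ with $x,y\in P^K$, where $x$ vanishes on $S$ and $y$ vanishes outside $S$. Permutations of the coordinates are automorphisms of $\Ga$. So is the map which exchanges $x_l$ and $y_l$ and adds $x_ly_l$ to $z$; it sends $A_S$ to $A_{S\triangle\{l\}}$. Therefore, by \eqref{bilip} and \eqref{coset},
$$
d(A_S,A_{S'})^2=2kw\,\kappa(k),\qquad k=|S\triangle S'|,
$$
for some function $\kappa$ with values in $[1,D^2]$. By telescoping, there is $k\in\{1,2,4,\dots,K/2\}$ with $\kappa(k)-\kappa(2k)\le D^2/J$. Fix this $k$ and put
$$
U=A_\emptyset,\quad A=A_{\{k+1,\dots,2k\}},\quad U'=A_{\{1,\dots,2k\}},\quad B=A_{\{1,\dots,k\}},
$$
$$
\eta=D\sqrt{2kw/J}.
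$$
For every $g$, the quadrilateral $(F[g,U],F[g,A],F[g,U'],F[g,B])$ has
\begin{equation}\label{flat}
Q=8kw\bigl(\kappa(k)-\kappa(2k)\bigr)\le4\eta^2 .
\end{equation}

For $1\le i\le r$ define $\tau_i:\Ga\to\Ga$ by
$$
x_{k+l}\mapsto x_{k+l}+\si_{il}x_l,\qquad y_l\mapsto y_l+\si_{il}y_{k+l},\qquad 1\le l\le k,
$$
leaving the other coordinates unchanged. In characteristic $2$ this preserves $x\cdot y'$, so $\tau_i$ is an automorphism. It maps our four subgroups into $\Ga_0$ and fixes $B$ pointwise. Put
$$
m(g)=\md(F[g,U],F[g,U']).
$$

\begin{lem}\label{center}
For all $g$ and $i$, the point $m(g)$ lies within distance $2\eta$ of $\md(F[g,\tau_iA],F[g,B])$.
\end{lem}

\begin{proof}
Inequality \eqref{flat} also holds for the subgroups $\tau_iU,\tau_iA,\tau_iU',B$. By \eqref{quad}, the midpoints of the diagonals of the corresponding quadrilateral are at distance at most $\eta$.

Since $\si_{il}P_{e-1}\subset P$ and $e^n-(e-1)^n\le wn/e=w/J$, the subgroup $U\cap\tau_iU$ has index at most $2^{kw/J}$ in both $U$ and $\tau_iU$. Hence $d(U,\tau_iU)\le\eta$. Likewise $d(U',\tau_iU')\le\eta$. Now use \eqref{conv}.
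\end{proof}

\subsection{Independent moves}

Let $C\subset A$ be the subgroup defined by $x_l=y_{k+l}$ for $l\le k$ and $x_l=0$ for $l>2k$. It has $2^{kw}$ elements. Write vectors in $R^K$ in blocks of lengths $k$, $k$, $K-2k$. Put $u_i=(u_{il})_{l\le k}$ and $\si_iu_i=(\si_{il}u_{il})_{l\le k}$, and define
$$
g_i=\bigl((u_i,\si_iu_i,0),\ (\si_iu_i,u_i,0),\ 0\bigr)\in\tau_iC\subset\tau_iA .
$$

\begin{lem}\label{moves}
The elements $g_i$ commute, $g_i^2=1$, and $H(g_1\cdots g_r)=rkw$.
\end{lem}

\begin{proof}
The product of the $x$-part of $g_i$ and the $y$-part of $g_j$ equals $\sum_{l\le k}(\si_{il}+\si_{jl})u_{il}u_{jl}$. It is symmetric in $i,j$ and vanishes for $i=j$, which proves the first two assertions. The element $g_1\cdots g_r$ has $x$-part $(a,b,0)$, where $a=\sum_iu_i$ and $b=\sum_i\si_iu_i$. Its last coordinate is
$$
z=\sum_{l\le k}\sum_{i<j}(\si_{il}+\si_{jl})u_{il}u_{jl}.
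$$
Therefore
$$
z+a\cdot b=\sum_{l\le k}\sum_i\si_{il}\,u_{il}^2 .
$$
This has the form \eqref{frob}, so $g_1\cdots g_r$ determines $u_1,\dots,u_r$.
\end{proof}

For $I\subset\{1,\dots,r\}$ put $g_I=\prod_{i\in I}g_i$ and $m_I=m(g_I)$.

\begin{lem}\label{edge}
For all $I$ and $i$ we have $d(m_I,m_{I\triangle\{i\}})\le D\sqrt{kw}+4\eta$.
\end{lem}

\begin{proof}
Put $g=g_I$, so that $g_{I\triangle\{i\}}=gg_i$. Since $g_i\in\tau_iA$, the partitions $[g,\tau_iA]$ and $[gg_i,\tau_iA]$ coincide.

The subgroup $B_0\subset B$ defined by $y_l=x_{k+l}$ for $l\le k$ has index $2^{kw}$ and commutes with $C$. As $\tau_i$ fixes $B$ pointwise, $B_0$ also commutes with $\tau_iC$. So the set $B\,(\tau_iC)\,B$ is a union of at most $2^{2kw}$ left cosets of $B$. Hence each of the cosets $hgB$ and $hgg_iB$ leaves at most $2^{2kw}$ possibilities for the other, and
$$
\rho([g,B],[gg_i,B])\le4kw .
$$
By \eqref{bilip} and \eqref{conv}, replacing $g$ by $gg_i$ moves $\md(F[g,\tau_iA],F[g,B])$ by at most $D\sqrt{kw}$. It remains to apply Lemma \ref{center} twice.
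\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By \eqref{coset}, both $F[g_I,U]$ and $F[g_I,U']$ lie within distance $D\sqrt{Kw}$ of $F[g_I,1]$, and therefore so does $m_I$. By \eqref{coset} and Lemma \ref{moves}, $\rho([g_I,1],[g_{I^c},1])=2rkw$. Hence for every $I$,
$$
d(m_I,m_{I^c})\ge\sqrt{2rkw}-2D\sqrt{Kw}.
$$
On the other hand, by \eqref{enflo} and Lemma \ref{edge}, for some $I$ we have
$$
d(m_I,m_{I^c})\le\sqrt r\,\bigl(D\sqrt{kw}+4\eta\bigr).
$$
Dividing by $\sqrt{rkw}$, we obtain
$$
\sqrt2\le D\Bigl(1+4\sqrt{2/J}+2\sqrt{2^J/r}\Bigr).
$$
Let $r\to\infty$ and then $J\to\infty$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{univ}}

The first assertion of Theorem \ref{main} follows from Theorem \ref{A}. The second is the combination of Theorems \ref{B} and \ref{C}. \qed

\begin{proof}[Proof of Corollary \ref{univ}]
For each isometry type of finite subsets of Hadamard spaces, choose a Hadamard space containing it. Let $Z$ be the wedge of these spaces at a point. It is a Hadamard space. By \eqref{proj} and the triangle inequality, the mean squared distance between two independent values of a map $f$ lies between $2\Var f$ and $4\Var f$. Hence $\ga(G,X)\le2\ga(G,Z)$ for every $G$ and every Hadamard space $X$.

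If $Z$ admits an expander, it serves all Hadamard spaces, and the first alternative holds by part 1 of Theorem \ref{main}. Otherwise $c(Z)=\sqrt2$. Exhaust a countable dense subset of $\cR$ by finite sets, embed them in powers of $Z$ with $D\to\sqrt2$, and pass to an ultralimit. Extending by continuity, we get a map from $\cR$ to a Hadamard space satisfying \eqref{bilip} with $D=\sqrt2$. By Theorem \ref{C} no smaller $D$ is possible. This is the second alternative.

In the second alternative, \eqref{quadr} and \eqref{bilip} give $\sum a_{ij}\rho_{ij}\le2\sum b_{ij}\rho_{ij}$ for all choices of partitions, where $\rho_{ij}=\rho(\al_i,\al_j)$. In the first, $c(Z)=\infty$, so there are $\al_1,\dots,\al_n\in\cR$ admitting no map to a Hadamard space which satisfies \eqref{bilip} with $D=\sqrt2$. The vectors $(d(x_i,x_j)^2)_{i<j}$ realized in Hadamard spaces form a closed convex cone, since the class is closed under scaling, products and ultralimits. This cone misses the box $\{\rho_{ij}\le v_{ij}\le2\rho_{ij}\}$. Choose a linear functional which is nonnegative on the cone and negative on the box. Write its coefficients as $b_{ij}-a_{ij}$, with $a_{ij},b_{ij}\ge0$ and $a_{ij}b_{ij}=0$. Then \eqref{quadr} holds in all Hadamard spaces, and evaluating at the appropriate corner of the box gives $\sum a_{ij}\rho_{ij}>2\sum b_{ij}\rho_{ij}$.
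\end{proof}

\end{document}
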